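# Sharp double robustness for partially adaptive treatment strategies

Claude

*Autonomous unpublished manuscript*

## Abstract

A partially adaptive treatment strategy (PATS) bases each decision on a chosen subset of the patient's history. Existing double robust estimators of its parameters need a correct model for all treatment–covariate interactions. We show that an augmented weighted least squares estimator does without this model whenever the treatment model is correct. We also determine the minimax rate for any number of time-points and any degree of misspecification, and show that the estimator attains it. The rate depends on the number $\ell$ of later decisions that ignore part of the history preceding their own time-point. If $\ell=0$, uniformly root-$n$ double robust estimation is possible. If $\ell=1$, consistent estimation is possible, but in general not uniformly. If $\ell\ge2$, there is in general no consistent estimator, even in a randomized trial with every model correct. Under a margin condition with exponent $\alpha\le1$, the optimal double robust rate is $n^{-\alpha^\ell/2}$. Finally, we give uniformly valid confidence regions whose size adapts to the optimal rate.

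## 1 Introduction

An adaptive treatment strategy (ATS) is a sequence of rules that turn a patient's evolving history into treatment decisions (Murphy, 2003; Robins, 2004). G-estimation and dynamic weighted ordinary least squares (dWOLS; Wallace and Moodie, 2015) estimate an optimal ATS through its blips, the conditional effects of treatment at each time-point. Clinicians often want rules that use fewer variables than are needed to control confounding. Such rules form a PATS.

Talbot, Moodie and Diorio (2021; henceforth TMD) proposed estimators of the blips of a PATS. Their main result asserts consistency when either the treatment model or the treatment-free model is correct at each time-point. It also requires correct models for the blips given the *full* history. The analyst must therefore model the very interactions that the strategy was meant to ignore.

Stronger guarantees are known for related problems. The mean outcome under a fixed strategy can be estimated if, at each time-point, either a treatment model or an outcome model is correct (Tchetgen Tchetgen, 2009; Molina et al, 2017; Rotnitzky, Robins and Babino, 2017; Luedtke et al, 2017). With one time-point, the product of the two modeling errors is unavoidable (Balakrishnan, Kennedy and Wasserman, 2023; Jin and Syrgkanis, 2025; see also Robins and Ritov, 1997). Rules based on a subset of the history have been learned from augmented scores by van der Laan and Luedtke (2015), Luedtke and van der Laan (2016) and Nordland and Holst (2022), under conditions linking successive subsets. Sakaguchi (2024) bounds the regret of a related backward procedure, given outcome regressions that are accurate uniformly over future rules. For decision lists, Zhang et al (2018) obtain upper bounds whose exponents shrink with each time-point.

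These results do not determine how well the blips of a PATS can be estimated. The difficulty is that a later rule can be indifferent between treatments given its own tailoring variables, while its choice still changes the effect of an earlier treatment. The earlier blip is then discontinuous in the law of the data. This is more severe than the familiar lack of differentiability in an ATS (Robins, 2004; Laber et al, 2014).

In this paper, we determine the exact order of the resulting error. Our estimator combines the known augmentation devices cited above. What is new, to our knowledge, is its sharp analysis for arbitrary tailoring sets, the matching lower bound, the criterion for the existence of a consistent estimator, and the optimality of the confidence regions. We also find that TMD's result, as stated in the arXiv version, needs an additional condition when there is more than one time-point.

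Section 2 introduces the notation. Section 3 presents the estimator, its double robustness and the confidence regions. Section 4 shows that these results cannot be improved, and Section 5 discusses their scope. Proofs are in Appendices A–D.

## 2 Notation and review of partially adaptive treatment strategies

### 2.1 Notation

We observe $n$ independent copies of $O=(X_1,A_1,\dots,X_K,A_K,Y)$, with covariates $X_k$, treatments $A_k\in\{0,1\}$ and an outcome $Y$ to be maximized. Overbars denote histories. Let $H_k=(\bar X_k,\bar A_{k-1})$ and $\pi_k(a)=P(A_k=a\mid H_k)$. The tailoring variables $H_k^*$ are a subvector of $H_k$. We make the usual assumptions of (A.1) consistency, (A.2) sequential exchangeability and (A.3) positivity.

Let $\phi_k$ be a vector of functions of $H_k^*$ whose first entry is 1. Starting from $Q_K(a)=\mathbb E[Y\mid H_K,A_K=a]$, define for $k=K,\dots,1$

$$
\begin{aligned}
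\gamma_k^\dagger&=Q_k(1)-Q_k(0), &
\psi_k&=\mathbb E[\phi_k\phi_k^\top]^{-1}\mathbb E[\phi_k\gamma_k^\dagger],\\
d_k&=I(\psi_k^\top\phi_k>0), &
Q_{k-1}(a)&=\mathbb E[Q_k(d_k)\mid H_{k-1},A_{k-1}=a].
\end{aligned}\tag{1}
$$

Here $Q_k(a)$ is a function of $H_k$. By the g-formula (Robins, 1986), the *full blip* $\gamma_k^\dagger$ is the effect of $A_k$ given $H_k$ when $d_{k+1},\dots,d_K$ are followed afterwards.

The *partial blip* is $\gamma_k^*=\mathbb E[\gamma_k^\dagger\mid H_k^*]$, and its model is correct if $\gamma_k^*=\psi_k^\top\phi_k$. When this holds at every time-point, $\psi=(\psi_1,\dots,\psi_K)$ is TMD's parameter and $(d_k)$ is their optimal PATS. Otherwise $\psi$ is a recursive least squares approximation, to which Theorems 1 and 2 still apply.

### 2.2 Working models

As in dWOLS, we use a logistic treatment model, a linear treatment-free model and a linear model for the full blip. Their feature vectors $z_k^\pi,z_k^f,z_k^\gamma$ are functions of $H_k$. We measure their misspecification in $L_2(P)$ by

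$$
\epsilon_k=\min_\beta\|\operatorname{logit}\pi_k(1)-\beta^\top z_k^\pi\|_2,\quad
\delta_k^f=\min_\beta\|Q_k(0)-\beta^\top z_k^f\|_2,\quad
\delta_k^\gamma=\min_\beta\|\gamma_k^\dagger-\beta^\top z_k^\gamma\|_2 .
$$

Put $\delta_k=\delta_k^f+\delta_k^\gamma$. These quantities concern only the true rules $(d_k)$. Nothing is assumed about the fit of the outcome models under other rules. TMD's conditions include $\delta_k^\gamma=0$ and $\epsilon_k\delta_k^f=0$.

We assume throughout, for a constant $B\ge1$:

**(A.4)** $\mathbb EY^4\le B$ and $\pi_k(a)\ge1/B$. Each of $\phi_k,z_k^\pi,z_k^f,z_k^\gamma$ has norm at most $B$, and its second moment matrix has eigenvalues at least $1/B$.

Constants $C$ and $n_0$ depend only on $B$, $K$, the dimensions of the features, and any probability levels or tuning constants in the statement.

## 3 Estimation of partially adaptive treatment strategies

### 3.1 Nonparametric identification

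Time-point $k\ge2$ has *full recall* if $H_k^*$ contains $(H_{k-1},A_{k-1})$. Otherwise it is *forgetful*. A time-point with full recall may still omit any of the new covariates $X_k$. Define

$$
\rho_k=\mathbb E[\gamma_k^\dagger\mid H_{k-1},A_{k-1},H_k^*]-\psi_k^\top\phi_k,\qquad
\omega_k(t)=\mathbb E\big[\,|\rho_k|\,I(|\psi_k^\top\phi_k|\le t)\big].
$$

Thus $\rho_k$ is the effect modification by the past that the rule ignores, and $\omega_k$ measures it among patients near the decision boundary. Both vanish under full recall with a correct partial blip model. For any bounded function $d$ of $H_k^*$, iterated expectations give

$$
\mathbb E[d\,\gamma_k^\dagger\mid H_{k-1},A_{k-1}]
=\mathbb E[d\,(\psi_k^\top\phi_k+\rho_k)\mid H_{k-1},A_{k-1}].\tag{2}
$$

For $K=2$, TMD identify the first blip through the pseudo-outcome $Y-A_2\gamma_2^\dagger+d_2\gamma_2^*$. By (2), with a correct partial blip model, its mean given $(H_1,A_1)$ is
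$$Q_1(A_1)-\mathbb E[d_2\rho_2\mid H_1,A_1].$$
The last term need not vanish when the second time-point is forgetful.

For example, let $A_1,A_2$ be fair coins, $S$ a fair sign measured at the second time-point, and $\xi$ a standard normal error, all independent. Take $H_1^*=\varnothing$, $H_2^*=S$ and
$$Y=-A_1/2+A_2(2S+2A_1-1)+\xi .$$
Then $\gamma_2^*=2S$, $d_2=I(S=1)$ and $\psi_1=1/2$. TMD's pseudo-outcome equals $-A_1/2+2I(S=1)+\xi$. Their estimators therefore converge to $-1/2$ with saturated, hence correct, models. We work with (1) instead.

### 3.2 Augmented dWOLS

Fit the treatment models by maximum likelihood, giving $\hat\pi_k$, and write $b_k(a)=(z_k^f,\,a z_k^\gamma)$. For a candidate value $v=(v_1,\dots,v_K)$ of $\psi$, let $d_k^v=I(v_k^\top\phi_k>0)$. Set $\tilde Y_K=Y$ and repeat the following steps for $k=K,\dots,1$.

1. Regress $\tilde Y_k$ on $b_k(A_k)$ with weights $|A_k-\hat\pi_k(1)|$. Let $\hat q_k(a)=\hat\beta_k^\top b_k(a)$ be the fit.
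2. For $a=0,1$, compute
$$\Gamma_k(a)=\hat q_k(a)+\frac{I(A_k=a)}{\hat\pi_k(a)}\{\tilde Y_k-\hat q_k(a)\}.$$
3. Let $\hat\Psi_k(v)$ be the least squares coefficient of $\Gamma_k(1)-\Gamma_k(0)$ on $\phi_k$.
4. Set $\tilde Y_{k-1}=\Gamma_k(d_k^v)$.

Since $\hat\Psi_k(v)$ involves only $v_{k+1},\dots,v_K$, one backward pass with $v_k=\hat\Psi_k(v)$ solves $\hat\Psi(v)=v$. This solution is our estimator $\hat\psi$. If a fit does not exist, we set $\hat\psi=0$. No sample splitting or tuning is needed.

Steps 2 and 3 are the blip regression of Luedtke and van der Laan (2016) and Nordland and Holst (2022). The use of augmented outcomes in step 1 comes from the work on fixed strategies cited in Section 1.

### 3.3 Double robustness

For $c>0$, set $R_{K+1}(c)=0$, $\omega_{K+1}=0$ and

$$
R_k(c)=c\left\{n^{-1/2}+\epsilon_k\delta_k+R_{k+1}(c)+\omega_{k+1}\big(cR_{k+1}(c)\big)\right\}.\tag{3}
$$

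**Theorem 1.** *Let $0<\tau<1$. There are $C$ and $n_0$ such that, for all $n\ge n_0$ and every law satisfying (A.4), with probability at least $1-\tau$,*
$$\|\hat\psi_j-\psi_j\|\le R_j(C)\qquad\text{for all }j.$$

Let $\mathcal M$ be the set of laws satisfying (A.4) and $\epsilon_k\delta_k=0$ for all $k$. In words, at each time-point either the treatment model is correct or both parts of the outcome model are. This allows five of the eight patterns of correct and incorrect models at each time-point, compared with three under TMD's conditions.

In $\mathcal M$, the estimator $\hat\psi_j$ is consistent whenever $\omega_k(0)=0$ for all $k>j$, since then $\omega_k(t)\to0$ as $t\downarrow0$. This includes every law at which later blips are nonzero almost surely. It is root-$n$ consistent if $\omega_k(t)=O(t)$ for all $k>j$.

### 3.4 Inferences

TMD recommend the adaptive $m$-out-of-$n$ bootstrap of Chakraborty, Laber and Zhao (2013), and leave its extension beyond two time-points open. We instead invert a test, as Robins (2004) does for an ATS. The hypothesis $\psi=v$ specifies all the rules, so none has to be estimated under it.

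Let $\hat V(v)$ be the sandwich estimator of the variance of $\sqrt n\,\hat\Psi(v)$. It is computed from the stacked logistic and least squares equations with $v$ held fixed (Appendix A). Fix any $r>0$, which guards against a singular variance, and define

$$
\mathcal C=\Big\{v:\ n\{\hat\Psi(v)-v\}^\top\{\hat V(v)+rI\}^{-1}\{\hat\Psi(v)-v\}\le\chi^2_{\dim\psi,\,1-\tau}\Big\}.
$$

**Theorem 2.** *For every $K$ and every choice of tailoring sets:*

*(a) $\liminf_{n\to\infty}\inf_{P\in\mathcal M}P(\psi\in\mathcal C)\ge1-\tau$.*

*(b) For $0<\tau'<1$ there are $C$ and $n_0$ such that, for $n\ge n_0$ and $P\in\mathcal M$, with probability at least $1-\tau'$, every $v\in\mathcal C$ satisfies $\|v_j-\psi_j\|\le R_j(C)$ for all $j$.*

Part (a) needs no margin condition and holds even when later blips are exactly zero. In part (b), the region adapts to the unknown functions $\omega_k$.

## 4 Limits of estimation

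### 4.1 Scenarios

The upper bounds hold for all covariates and features. For the lower bounds we use the following *reference design*, which does not change with $n$.

- The covariates are $X_k=(S_k,W_k,U_k)\in[-1,1]\times\{-1,1\}\times[0,1]$, and $\phi_k=(1,S_k)$.
- Each working model contains an intercept and all main terms and two-way interactions of $(\bar S_k,\bar W_k,\bar A_{k-1})$.
- Each $H_k^*$ contains $S_k$ but not $U_k$. A forgetful time-point omits at least one of $W_{k-1}$ and $A_{k-1}$. The tailoring sets are otherwise arbitrary.

We take $B\ge B_0$, where $B_0$ depends only on $K$.

Fix numbers $\epsilon_k,\delta_k^f,\delta_k^\gamma,\eta_k\in[0,1]$, which may depend on $n$, with $\eta_k=0$ under full recall. Fix also nondecreasing functions $F_k:[0,\infty)\to[0,1]$ with $F_k(1)=1$. Let $\mathcal P$ consist of the laws that satisfy (A.4), have correct partial blip models, have misspecification at most $\epsilon_k,\delta_k^f,\delta_k^\gamma$, and satisfy

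$$
|\rho_k|\le\eta_k,\qquad P(|\psi_k^\top\phi_k|\le t)\le F_k(t)\quad(t\ge0).
$$

The second inequality is a margin condition in the sense of Audibert and Tsybakov (2007). The choice $F_k\equiv1$ imposes no restriction.

For this class, compute (3) with the fixed numbers and with $\omega_k=\eta_kF_k$. The minimax error is

$$
\mathfrak R_j=\inf\Big\{t:\ \inf_{\tilde\psi_j}\sup_{P\in\mathcal P}P(\|\tilde\psi_j-\psi_j\|>t)\le1/4\Big\},
$$

where the inner infimum is over all estimators.

### 4.2 Results

**Theorem 3.** *In the reference design, for every $j$ and $n\ge n_0$:*

*(a)* $R_j(1/96)\le\mathfrak R_j\le R_j(C)$.

*(b) Any confidence set for $\psi_j$ with coverage at least $7/8$ throughout $\mathcal P$ has diameter at least $R_j(1/96)$, with probability at least $1/2$, under some law in $\mathcal P$.*

*(c) Under some law in $\mathcal P$, with probability at least $3/8$, any given estimated rule disagrees with $d_j$ for a proportion at least $F_j(R_j(1/96))/4$ of patients.*

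Augmented dWOLS attains the upper bound in (a) without knowledge of the constants defining $\mathcal P$. When $\mathcal P\subseteq\mathcal M$, part (b) matches Theorem 2(b). Part (c) is matched as well: on the event in Theorem 1, our rule disagrees with $d_j$ for a proportion at most $F_j(BR_j(C))$.

For polynomial margins the recursion has a closed form. Let $\ell(j,s)$ count the forgetful time-points in $\{j+1,\dots,s\}$.

**Corollary 1.** *In the reference design, let $F_k(t)=\min(t^\alpha,1)$ with $0<\alpha\le1$, and let $\eta_k=1$ at forgetful time-points. Then, up to constants independent of $n$ and of the degrees of misspecification,*

$$
\mathfrak R_j\asymp\sum_{s=j}^K\Big\{n^{-1/2}+\epsilon_s(\delta_s^f+\delta_s^\gamma)\Big\}^{\alpha^{\ell(j,s)}}.
$$

*For $\alpha>1$, the rate is the same as for $\alpha=1$.*

Indeed, for $\alpha\le1$, (3) gives $R_k\asymp n^{-1/2}+\epsilon_k\delta_k+R_{k+1}^{\alpha}$ if time-point $k+1$ is forgetful, and the same with exponent 1 otherwise. For $\alpha>1$, the term $R_{k+1}$ dominates $\omega_{k+1}$.

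The corollary has two consequences. First, uniform consistency is possible exactly when $\epsilon_s\delta_s\to0$ for all $s\ge j$, so no pattern can be added to the five of Section 3.3. In particular, a correct treatment-free model and a correct partial blip model cannot compensate for an incorrect treatment model. Second, the optimal double robust rate is $n^{-\alpha^{\ell(j,K)}/2}$, and it does not improve when all the models are correct.

It remains to ask whether some estimator is consistent at every law, with no margin condition. Let $\mathcal M^*$ consist of the laws in $\mathcal M$ with correct partial blip models, and put $\ell=\ell(j,K)$.

**Theorem 4.**

*(a) If $\ell=0$, then $\hat\psi_j$ is root-$n$ consistent uniformly over $\mathcal M^*$.*

*(b) If $\ell=1$, a thresholded version of $\hat\psi_j$ is consistent at every law in $\mathcal M^*$. In the reference design, no estimator is uniformly consistent over $\mathcal M^*$.*

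*(c) If $\ell\ge2$, then in the reference design no estimator of $\psi_j$ is consistent at every law in $\mathcal M^*$. This remains true in a two-parameter submodel in which all working models are correct and the law of the covariates and treatments is known.*

Thus a guarantee of consistency for all laws and all tailoring sets is available for the first blip if and only if $K\le2$. The proof of (c) uses the connection between consistency and Baire category developed by Le Cam and Schwartz (1960) and Dembo and Peres (1994).

## 5 Discussion

A model for all interactions can be dispensed with wherever the treatment model is correct, and one of the two is needed for uniform consistency. Beyond this, the difficulty of estimating a PATS depends on which variables are left out. Omitting newly measured covariates does not affect the rate. Omitting part of the earlier history can. TMD suggested that tailoring on fewer variables might improve precision. Corollary 1 and Theorem 4 show that, in the worst case, the effect on earlier time-points can be the opposite.

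Our results have some limitations. We treat binary treatments and fixed dimensions, and (A.4) strengthens ordinary positivity. The lower bounds show that Theorem 1 cannot be improved as a general statement, although particular designs may allow faster rates. Theorem 4(c) uses a tailoring variable with infinitely many values and the convention, shared with TMD, that ties are left untreated. Finally, with forgetful time-points the recursion (1) is not guaranteed to maximize the mean outcome over all strategies based on the same variables. That maximizer is a different target, which we have not studied.

## Appendix A - Double robustness of augmented dWOLS and validity of the confidence regions

Collect the regression coefficients as
$$\vartheta=(\beta_1^\pi,\dots,\beta_K^\pi,\beta_K,\Psi_K,\dots,\beta_1,\Psi_1).$$
For fixed $v$, the fitted value $\hat\vartheta(v)$ solves $\mathbb P_n\Xi(\vartheta,v)=0$, where $\mathbb P_n$ is the sample average. The vector $\Xi$ stacks, in the same order, the blocks

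$$
z_k^\pi\{A_k-\pi_k^\vartheta(1)\},\qquad
|A_k-\pi_k^\vartheta(1)|\,b_k(A_k)\{\tilde Y_k-\beta_k^\top b_k(A_k)\},\qquad
\phi_k\{\Gamma_k(1)-\Gamma_k(0)-\Psi_k^\top\phi_k\}.
$$

Here $\pi_k^\vartheta$, $\tilde Y_k$ and $\Gamma_k$ are computed at $(\vartheta,v)$. Each block involves only its own parameter and earlier ones. The matrix $\hat V(v)$ is the $\Psi$-block of $\hat J^{-1}\mathbb P_n[\Xi\Xi^\top]\hat J^{-\top}$, where $\hat J=\mathbb P_n\partial_\vartheta\Xi$, evaluated at $\hat\vartheta(v)$.

A superscript $\circ$ denotes the solution of the population equations $\mathbb E\,\Xi=0$. We first check that it is bounded. By (A.4), the expected negative logistic log-likelihood at $\beta$ is at least
$$B^{-1}\mathbb E|\beta^\top z_k^\pi|\ge B^{-3}\|\beta\|,$$
and it equals $\log2$ at zero. Its unique minimizer is therefore bounded, so $\pi_k^\circ(a)\ge1/C$. Positivity and the inequality $x^2+(x+y)^2\ge(x^2+y^2)/3$ show that the second moment matrix of $b_k(A_k)$, with or without weights, has eigenvalues at least $1/C$. Backward induction then gives $\|\vartheta^\circ(v)\|\le C$ for all $v$.

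The Kullback–Leibler divergence between two Bernoulli laws is at most one eighth of the squared difference of their logits. It is at least twice the squared difference of their means. Since $\pi_k^\circ$ minimizes the expected divergence,

$$\|\pi_k^\circ(a)-\pi_k(a)\|_2\le\epsilon_k/4.\tag{4}$$

**Lemma 1.** *Let $D_k(v)=\mathbb E[\,|d_k^v-d_k|\,|\psi_k^\top\phi_k+\rho_k|\,]$. For every $v$ and $j$,*

$$
\|\Psi_j^\circ(v)-\psi_j\|\le C\Big\{\sum_{k\ge j}\epsilon_k\delta_k+\sum_{k>j}D_k(v)\Big\}.
$$

*Moreover, $D_k(v)\le Bt+\omega_k(Bt)$ with $t=\|v_k-\psi_k\|$.*

*Proof.* Evaluate $\tilde Y_k$ and $\Gamma_k$ at $\vartheta^\circ(v)$. For a function $h(a)$ of $(a,H_k)$, its norm means the sum of the norms at $a=0$ and $a=1$. By positivity, this is equivalent to the norm of $h(A_k)$. Put
$$M_k(a)=\mathbb E[\tilde Y_k\mid H_k,A_k=a],\qquad \mathcal E_k=\|M_k-Q_k\|_1,$$
so that $\mathcal E_K=0$.

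Let $\Pi_k$ be the population weighted least squares projection on $b_k$. Then
$$q_k^\circ-Q_k=(\Pi_kQ_k-Q_k)+\Pi_k(M_k-Q_k).$$
The weights are bounded above and below, so the first term has $L_2$ norm at most $C\delta_k$. The features and the inverse Gram matrix are bounded, so the second term has supremum norm at most $C\mathcal E_k$.

Direct calculation gives

$$
\Delta_k(a):=\mathbb E[\Gamma_k(a)\mid H_k]-Q_k(a)
=\Big\{1-\frac{\pi_k(a)}{\pi_k^\circ(a)}\Big\}\{q_k^\circ(a)-Q_k(a)\}
+\frac{\pi_k(a)}{\pi_k^\circ(a)}\{M_k(a)-Q_k(a)\}.
$$

By (4) and the Cauchy–Schwarz inequality, $\|\Delta_k\|_1\le C(\epsilon_k\delta_k+\mathcal E_k)$. The same bound holds for the norm of
$$\Psi_k^\circ(v)-\psi_k=\mathbb E[\phi_k\phi_k^\top]^{-1}\mathbb E[\phi_k\{\Delta_k(1)-\Delta_k(0)\}].$$

Next,
$$M_{k-1}(A_{k-1})-Q_{k-1}(A_{k-1})=\mathbb E[\Delta_k(d_k^v)+(d_k^v-d_k)\gamma_k^\dagger\mid H_{k-1},A_{k-1}].$$
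Applying (2) with $d=d_k^v-d_k$ yields
$$\mathcal E_{k-1}\le C\{\epsilon_k\delta_k+\mathcal E_k+D_k(v)\}.$$
Iteration proves the first claim.

For the second claim, the two rules can differ only where $|\psi_k^\top\phi_k|\le|(v_k-\psi_k)^\top\phi_k|\le Bt$. ∎

**Lemma 2.** *Let $0<\tau<1$. For $n\ge n_0$, with probability at least $1-\tau$, the fits exist for all $v$ and satisfy*
$$\sup_v\|\hat\vartheta(v)-\vartheta^\circ(v)\|\le Cn^{-1/2},\qquad\sup_v\|\hat V(v)\|\le C.$$

*Proof.* Let $\Theta$ be a product of balls of radius $C$, one for each block, containing the unit ball around each block of every $\vartheta^\circ(v)$. For each of the $2^K$ possible values of $(d_1^v,\dots,d_K^v)$, the function $\Xi$ and its first two derivatives in $\vartheta$ are bounded on $\Theta$ by $C(1+|Y|)$.

Each entry of $\Xi$ and $\partial_\vartheta\Xi$ is thus a finite sum of products of two factors. One is Lipschitz in $\vartheta$. The other is the indicator of an intersection of $K$ half-spaces in the features, and these intersections form a Vapnik–Chervonenkis class. The resulting classes have envelope $C(1+|Y|)$. Their $L_2$ covering numbers, at radius $\varepsilon$ times the norm of the envelope, are at most $(C/\varepsilon)^C$ under every probability measure.

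For such classes, the expected supremum of the centered sample average is at most $Cn^{-1/2}$ times the $L_2(P)$ norm of the envelope (van der Vaart and Wellner, 1996, Theorem 2.14.1). Hence $\mathbb EZ_n\le Cn^{-1/2}$, where
$$Z_n=\sup_{\vartheta\in\Theta,\,v}\big\{\|(\mathbb P_n-\mathbb E)\Xi\|+\|(\mathbb P_n-\mathbb E)\partial_\vartheta\Xi\|\big\}.$$

On $\Theta$, the matrix $\mathbb E\,\partial_\vartheta\Xi$ is bounded and block triangular, and its diagonal blocks are at most $-I/C$. When $Z_n$ is below a small constant, the same holds for its empirical version.

Suppose the blocks preceding block $i$ have been estimated within $CZ_n$. At those estimates and at $\vartheta_i^\circ(v)$, the $i$th empirical equation has norm at most $CZ_n$. It is the gradient of a concave criterion in $\vartheta_i$, and this criterion is strongly concave on the unit ball around $\vartheta_i^\circ(v)$. It therefore has a unique root, within $CZ_n$ of $\vartheta_i^\circ(v)$. Induction and Markov's inequality prove the first bound.

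The second bound follows from $\|\hat J^{-1}\|\le C$ and $\mathbb P_n\|\Xi\|^2\le C\,\mathbb P_n(1+Y^2)$, again with Markov's inequality. ∎

*Proof of Theorems 1 and 2(b).* Work on the event of Lemma 2. Both $v=\hat\psi$ and every $v\in\mathcal C$ satisfy $\|\hat\Psi(v)-v\|\le Cn^{-1/2}$. Writing $t_k=\|v_k-\psi_k\|$, the two lemmas give

$$
t_j\le C\Big[n^{-1/2}+\sum_{k\ge j}\epsilon_k\delta_k+\sum_{k>j}\{Bt_k+\omega_k(Bt_k)\}\Big].
$$

Take $C\ge1$, put $C'=CK(B+2)$ and abbreviate $R_k=R_k(C')$. By (3), $R_k$ is nonincreasing in $k$, $\epsilon_k\delta_k\le R_k$ and $\omega_k(BR_k)\le R_{k-1}$. If $t_k\le R_k$ for all $k>j$, it follows that

$$
t_j\le C\{n^{-1/2}+\epsilon_j\delta_j+K(B+2)R_{j+1}+\omega_{j+1}(C'R_{j+1})\}\le R_j .
$$

Backward induction completes the proof. ∎

*Proof of Theorem 2(a).* Take any sequence of laws in $\mathcal M$, and let $v$ be the true parameter of the $n$th law. Then $D_k(v)=0$, and Lemma 1 gives $\Psi^\circ(v)=v$. Lemma 2, the derivative bounds in its proof and a Taylor expansion yield

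$$
\sqrt n\{\hat\vartheta(v)-\vartheta^\circ(v)\}=-J^{-1}\sqrt n\,\mathbb P_n\Xi(\vartheta^\circ(v),v)+o_P(1),
$$

where $J=\mathbb E\,\partial_\vartheta\Xi(\vartheta^\circ(v),v)$ has a bounded inverse.

The summands are centered and have bounded fourth moments. Every subsequence therefore has a further subsequence along which $\sqrt n\{\hat\Psi(v)-v\}$ converges in law to some $Z\sim N(0,V)$, by Lyapunov's theorem. Along it, $\hat V(v)\to V$ in probability, by Chebyshev's inequality and the Lipschitz bounds. The limit $Z^\top(V+rI)^{-1}Z$ is stochastically no larger than $\chi^2_{\dim\psi}$. Since the sequence of laws was arbitrary, the claim follows. ∎

## Appendix B - A family of laws in the reference design

Fix a time-point $s$ and the following quantities:

- constants $\theta_k\in[-1,1]$ and $\kappa_k\in[-1/2,1/2]$, both zero for $k>s$, with $\kappa_k=0$ unless time-point $k$ is forgetful;
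- a number $e\in[0,1/8]$ and a function $\lambda:[0,1]\to\{-1,1\}$ with integral zero;
- a function $\mu:\{0,1\}\times[0,1]\to[-1/2,1/2]$.

Generate the variables in time order from independent errors, so that (A.1) and (A.2) hold. Each $U_k$ is uniform. Each $W_k$ is a fair sign, except that
$$\mathbb E[W_{s+1}\mid H_s,A_s]=\mu(A_s,U_s).$$
When $s=K$, the sign $W_{K+1}$ is auxiliary. The treatment probabilities are

$$\pi_k(1)=\tfrac12+\tfrac14W_k\quad(k\ne s),\qquad \pi_s(1)=\tfrac12+e\lambda(U_s).$$

Each time-point has one of two types.

- *Type I*, allowed for $2\le k\le s$. Here $\kappa_k=0$ and $S_k\in\{-1,1\}$, with $P(S_k=1\mid H_{k-1},A_{k-1})=(1+2A_{k-1})/4$.
- *Type II.* Here $S_k$ is independent of the past. Its law $\nu_k$ gives mass at least $1/4$ to each of $-1$ and $1$.

Finally, with $\xi$ standard normal,

$$
Y=\sum_{k=1}^KT_k+W_{s+1}+\xi,\qquad T_k=A_k(\theta_k+2S_k+\kappa_kg_k).
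$$

Here $g_1=0$. For $k\ge2$, $g_k=A_{k-1}-\frac12-W_{k-1}$ if $H_k^*$ omits $W_{k-1}$, and $g_k=A_{k-1}-\frac12-\frac14W_{k-1}$ otherwise.

Define $u_k=0$ for $k>s$ and $u_s=\theta_s+\mathbb E[\mu(1,U_s)-\mu(0,U_s)]$. For $2\le k\le s$, define

$$
u_{k-1}=\theta_{k-1}+
\begin{cases}
1+u_k/2,&\text{if }k\text{ has type I},\\
\kappa_k\,\nu_k(u_k+2S_k>0),&\text{if }k\text{ has type II}.
\end{cases}\tag{5}
$$

**Lemma 3.** *Suppose $|u_k|\le1$ for all $k$. Then (A.4) holds with a constant $B_0$ depending only on $K$. The partial blip models are correct, with $\psi_k=(u_k,2)$ and $\rho_k=\kappa_kg_k$. All working models are correct at time-points $k\ne s$. At time-point $s$,*

$$\epsilon_s\le8e,\qquad\delta_s^f\le\operatorname{sd}\{\mu(0,U_s)\},\qquad\delta_s^\gamma\le\operatorname{sd}\{\mu(1,U_s)-\mu(0,U_s)\}.$$

*Proof.* Every configuration of the signs $S_k,W_k$ and the treatments $A_k$ has probability at least $4^{-3K}$. Distinct square-free monomials are linearly independent on these configurations, which gives the eigenvalue bounds. The rest of (A.4) is immediate.

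Suppose $\kappa_k\ne0$. Then $k\le s$, and $X_k$ is independent of the past. Given all other entries of $H_k$, the mean of $W_{k-1}$ is $A_{k-1}-\frac12$. Likewise, given all other entries, the mean of $A_{k-1}$ is $\frac12+\frac14W_{k-1}$. Since $H_k^*$ omits one of these two variables, $\mathbb E[g_k\mid H_k^*]=0$.

We claim that, for constants $c_k$ and $c_k'$,

$$Q_k(a)=\sum_{l<k}T_l+a(u_k+2S_k+\kappa_kg_k)+c_k+N_k,\tag{6}$$

where $N_k=W_{s+1}$ for $k>s$, $N_s=\mu(a,U_s)-\mathbb E\mu(a,U_s)$, and $N_k=c_k'W_k$ for $k<s$.

Whenever (6) holds at $k$, it gives $\gamma_k^*=u_k+2S_k$ and $\rho_k=\kappa_kg_k$. This is because $U_s$ is omitted from $H_s^*$ and is independent of the rest of $H_s$.

For $k\ge s$, (6) follows by backward induction, since every later rule $I(S_l>0)$ contributes a constant. Now suppose (6) holds at some $k\le s$. Then $N_k$, evaluated at $a=d_k$, has mean zero given $(H_{k-1},A_{k-1})$. The conditional mean of $d_k(u_k+2S_k+\kappa_kg_k)$ is

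- $(u_k+2)(1+2A_{k-1})/4$ for type I;
- a constant plus $\kappa_k\,\nu_k(u_k+2S_k>0)\,g_k$ for type II.

The coefficient of $A_{k-1}$ in $g_k$ is 1. Thus (6) holds at $k-1$ with $u_{k-1}$ given by (5).

All terms of (6) except $N_s$ lie in the outcome working models, which gives the claims about $\delta_k^f$ and $\delta_k^\gamma$. The claims about $\epsilon_k$ follow from $\operatorname{logit}(\frac12+\frac14W)=W\log3$ and $\operatorname{logit}(\frac12+e)\le8e$. ∎

## Appendix C - Minimax lower bounds

We prove Theorem 3. The upper bound in (a) follows from Theorem 1, because every law in $\mathcal P$ satisfies $\omega_k\le\eta_kF_k$.

For the lower bounds, fix $s\ge j$. We construct two families of laws, indexed by $\iota=\pm1$, that are hard to distinguish at time-point $s$. We then carry their difference back to time-point $j$.

**The perturbation at time-point $s$.** Set $\theta_s=0$, $e=\epsilon_s/8$ and

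$$
\mu(a,u)=\frac\iota8\Big[an^{-1/2}+(\delta_s^f+a\delta_s^\gamma)\{2e(2a-1)-\lambda(u)\}\Big].
$$

Then $|\mu|\le7/16$, and Lemma 3 shows that the misspecification bounds are respected. Also $u_s=\iota t_s$, where

$$
t_s=\frac{n^{-1/2}+e(4\delta_s^f+2\delta_s^\gamma)}8,\qquad
\frac{n^{-1/2}+\epsilon_s\delta_s}{32}\le t_s\le\frac14 .
$$

**Carrying the difference backward.** Suppose $u_k=\iota t_k$ with $0<t_k\le1/4$, for some $j<k\le s$. There are two options.

- With type I and $\theta_{k-1}=-1$, (5) gives $u_{k-1}=\iota t_k/2$.
- With type II, let $\nu_k$ put mass $m_k=F_k(t_k)/2$ at zero and split the rest equally between $-1$ and $1$. Then $\nu_k(u_k+2S_k>0)=(1+\iota m_k)/2$. With $\kappa_k=\eta_k/2$ and $\theta_{k-1}=-\kappa_k/2$, (5) gives $u_{k-1}=\iota\eta_kF_k(t_k)/8$.

Choose the option with the larger magnitude. Then $u_{k-1}=\iota t_{k-1}$, where

$$t_{k-1}=\max\{t_k/2,\ \eta_kF_k(t_k)/8\}\in(0,1/4].\tag{7}$$

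Give time-point $j$ type II, with $\kappa_j=0$ and $\nu_j$ of the form just described. At time-points $k<j$ and $k>s$, let $S_k$ be a fair sign and put $\theta_k=\kappa_k=0$. None of these choices depends on $\iota$ or $\lambda$.

These laws belong to $\mathcal P$. Indeed, $|\rho_k|\le3\eta_k/4$. Also $|\psi_k^\top\phi_k|\ge1$ unless $S_k=0$, in which case it equals $t_k$. The latter event has probability at most $F_k(t_k)$, so the margin condition holds. The target is $\psi_j=(\iota t_j,2)$.

**The two families are close.** Divide $[0,1/2)$ into $N=16n^2$ equal intervals. Give $\lambda$ independent fair signs on them, and set $\lambda(u+1/2)=-\lambda(u)$. Let $\mathbb M_\iota$ be the law of the sample averaged over $\lambda$. If $s=K$, reveal $W_{K+1}$ as well, which can only make the families easier to distinguish.

Let $\bar P_\iota$ be the law of one observation when $\lambda(U_s)$ is replaced by an independent unobserved fair sign $\Lambda$. Except with probability $n^2/N=1/16$, the $n$ values of $U_s$ lie in distinct pairs of intervals. Given such values, their signs are independent and fair. Thus the total variation distance between $\mathbb M_\iota$ and $\bar P_\iota^{\,n}$ is at most $1/16$.

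Under $\bar P_\iota$, the treatment $A_s$ is a fair coin given $H_s$, and $\mathbb E[\Lambda\mid H_s,A_s]=2e(2A_s-1)$. Consequently,
$$\mathbb E[W_{s+1}\mid H_s,A_s]=\iota A_sm,\qquad m=n^{-1/2}/8 .$$
No other conditional law depends on $\iota$. The Kullback–Leibler divergence between $\bar P_1^{\,n}$ and $\bar P_{-1}^{\,n}$ is therefore
$$\frac n2\,m\log\frac{1+m}{1-m}\le\frac{3nm^2}2=\frac3{128}.$$
By Pinsker's inequality, their total variation distance is less than $1/8$. The distance between $\mathbb M_1$ and $\mathbb M_{-1}$ is thus at most $1/4$. Every test of $\iota$ then errs with probability at least $3/8$ under some law in the two families.

**Choice of $s$.** Let $L_k$ be the largest value of $t_k$ over starting points $s\ge k$. The map in (7) is nondecreasing, and the maximum of three numbers is at least their average. Hence

$$
L_k\ge\frac1{96}\{n^{-1/2}+\epsilon_k\delta_k+L_{k+1}+\eta_{k+1}F_{k+1}(L_{k+1})\},
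$$

with the last two terms absent for $k=K$. Induction gives $L_j\ge R_j(1/96)$. Choose $s$ so that $t_j=L_j$.

**Conclusion.** An estimator with error less than $t_j$ identifies $\iota$, which proves (a).

A confidence set with coverage $7/8$ contains both $(t_j,2)$ and $(-t_j,2)$ with $\mathbb M_1$-probability at least $1-\frac18-\frac18-\frac14=\frac12$. This proves (b).

For (c), note that the law of $H_j$ is the same throughout both families, and that $d_j=I(\iota=1)$ on $\{S_j=0\}$. Test $\iota$ by the decision that the estimated rule takes on the larger part of this event. Whenever this test errs, the rule disagrees with $d_j$ on a set of probability at least $m_j/2=F_j(t_j)/4$. ∎

## Appendix D - Existence of consistent estimators

We prove Theorem 4.

*Part (a).* Here $\omega_k=0$ for all $k>j$, so $R_j(C)$ is a constant multiple of $n^{-1/2}$.

*Part (b).* Let $k$ be the only forgetful time-point after $j$. Run the algorithm of Section 3.2 with $v_l=\hat\Psi_l(v)$ for $l\ne k$ and
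$$v_k=\hat\Psi_k(v)-n^{-1/4}(1,0,\dots,0)^\top .$$

By part (a), $\hat\Psi_k(v)=\hat\psi_k$ is root-$n$ consistent. With probability tending to one, we therefore have
$$\psi_k^\top\phi_k-2n^{-1/4}\le v_k^\top\phi_k\le\psi_k^\top\phi_k$$
for all values of $\phi_k$. The two rules then differ only where $0<\psi_k^\top\phi_k\le2n^{-1/4}$. By dominated convergence, $D_k(v)\to0$ in probability.

For every other $l>j$, we have $\rho_l=0$ and hence $D_l(v)\le B\|v_l-\psi_l\|$. Lemmas 1 and 2 and backward induction show that $v_j$ is consistent.

For the negative statement, apply Theorem 3 with no misspecification, $F_l\equiv1$ for all $l$, and $\eta_k=1$. Then $\mathfrak R_j\ge96^{-K}$ for all large $n$.

*Part (c).* Choose forgetful time-points $k_1,k_2$ with $j<k_1<k_2$. Use the laws of Appendix B with $s=k_2$, $e=0$ and $\mu=0$. The unknown parameters are $\theta_{k_2}=x$ and $\theta_{k_2-1}=y$. The remaining choices are as follows.

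- Time-point $k_2$ has type II and $\kappa_{k_2}=-1/2$. Its law $\nu_{k_2}$ puts mass $1/4$ at each of $\pm1$ and positive mass at every rational in $(-1,1)$.
- Time-point $k_1$ has type II, with $\kappa_{k_1}=1/2$ and $\theta_{k_1-1}=-1/8$. Its law puts masses $1/4,1/2,1/4$ at $-1,0,1$.
- Every other $k\in\{j+1,\dots,k_2\}$ has type I, with $\theta_{k-1}=-1$.
- At all remaining time-points $S_k$ is a fair sign, and all remaining coefficients are zero.

Put $G(x)=\frac12\nu_{k_2}(x+2S_{k_2}>0)$. This function is nondecreasing and left-continuous, and it jumps at every rational in $[-1,1]$. Restrict $(x,y)$ to

$$
\mathcal T=\{(x,G(x)):-1<x\le1\}\ \cup\ \{(x,G(x+)):-1\le x<1\}.
$$

On $\mathcal T$, (5) gives $u_{k_2-1}=y-G(x)\in[0,1/2]$. Each type I time-point halves $u$, and $u_{k_1-1}=\frac14I(u_{k_1}>0)$. Therefore

$$u_j=c\,I\{y>G(x)\}$$

for a constant $c>0$. By Lemma 3, these laws belong to $\mathcal M^*$ and all working models are correct. Only the conditional mean of $Y$ depends on $(x,y)$.

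The set $\mathcal T$ is compact. Indeed, points of $\mathcal T$ whose first coordinates increase strictly to $x$ converge to $(x,G(x))$. Points whose first coordinates decrease strictly to $x$ converge to $(x,G(x+))$.

The same observation shows that every point of $\mathcal T$ is a limit of points $(q,G(q))$ with $q$ rational, at which $u_j=0$. It is also a limit of points $(q,G(q+))$ with $q$ rational, at which $u_j=c$. Thus $u_j$ has no point of continuity on $\mathcal T$.

Suppose that an estimator $\tilde u_j$ were consistent at every point of $\mathcal T$. Define
$$h_n(x,y)=P_{x,y}(\tilde u_j>c/2).$$
The error $\xi$ is normal, so the law of the sample is continuous in $(x,y)$ in total variation. Hence each $h_n$ is continuous. Consistency implies $h_n\to u_j/c$ pointwise on $\mathcal T$.

By Baire's theorem, a pointwise limit of continuous real functions on a nonempty complete metric space has a point of continuity. This is a contradiction. ∎
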